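\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for minimal rays]{Short proofs of Schr\"oder's theorems \\ on minimal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. P. Schr\"oder showed that, for a possibly non-reversible Finsler metric on a closed surface of higher genus, most asymptotic directions carry no crossing minimal rays and only one Busemann function, and that almost every pair of points at infinity is joined by a single minimal geodesic. We derive these results from the fact that a family of disjoint open sets in the plane is countable. The argument uses no group action and excludes only countably many directions. We also give a short proof of his theorem that all non-periodic directions have width zero.
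\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X\subset\C$ be the open unit disc, with its hyperbolic metric $g_h$ and distance $d_h$, and give $\bar X=X\cup S^1$ the euclidean topology. A closed orientable surface of genus at least two is a quotient $M=X/\Gamma$ by a group $\Gamma$ of hyperbolic isometries. The countable set of points of $S^1$ with non-trivial stabilizer in $\Gamma$ is denoted by $\Fix(\Gamma)$.

Throughout, $F$ is a Finsler metric on $X$, not necessarily reversible, with
\[ c_F^{-1}F\leq \|\cdot\|_h\leq c_FF \]
for some constant $c_F$. The main examples are the $\Gamma$-invariant metrics, i.e. the lifts of Finsler metrics on $M$, but invariance is assumed only where we say so.

A unit speed $F$-geodesic that minimizes length between any two of its points is a \emph{ray} if its domain is $[0,\infty)$, and a \emph{minimal geodesic} if its domain is $\R$. By the work of H. M. Morse \cite{morse}, extended to non-symmetric distances by E. M. Zaustinsky \cite{zaustinsky}, such curves have endpoints on $S^1$. A ray $c$ is \emph{forward unstable} if the only rays from points of $c(0,\infty)$ to $c(\infty)$ are the subrays of $c$.

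Morse described the rays ending in $\Fix(\Gamma)$. The other directions were studied by J. P. Schr\"oder in \cite{S1} and \cite{S2}, see also \cite{S3}. Our aim is to prove the main results of \cite{S1}, and the main theorem of \cite{S2}, by simpler means. Apart from textbook material we use only the Morse Lemma.

\begin{thm}[Generic directions]\label{thm countable}
For all $\xi\in S^1$ outside a countable set, the following hold.
\begin{enumerate}
\item Every ray ending at $\xi$ is forward unstable. In particular, two minimal geodesics with forward endpoint $\xi$ have equal or disjoint images.
\item Any two Busemann functions of rays ending at $\xi$ differ by a constant. The same is true for the forward weak KAM solutions of direction $\xi$ (Definition \ref{def KAM}).
\end{enumerate}
\end{thm}

Item (1) contains the lamination theorem \cite[Theorem 1.2]{S1}, which excludes crossings among the \emph{bounding geodesics} ending at $\xi$. These are the rightmost and the leftmost minimal geodesic $c_\gamma^0,c_\gamma^1$ with the same endpoints as a hyperbolic geodesic $\gamma$. The assertions on arbitrary rays and on Busemann functions are obtained in \cite{S1,S2} for $\Gamma$-invariant $F$ only. As a consequence we recover \cite[Corollary 1.3]{S1}.

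\begin{cor}[Uniqueness of minimal geodesics]\label{cor unique}
For Lebesgue almost every $(\eta,\xi)\in S^1\times S^1$ there is, up to a time shift, exactly one minimal geodesic from $\eta$ to $\xi$.
\end{cor}

\begin{remark}
The proof in \cite{S1} counts gaps in the laminations given by backward weak KAM solutions, and then approximates the bounding geodesics from both sides. We count rays from points of $X$ instead. Two rays from one point to $\xi$ enclose a domain, and the domains for different $\xi$ are disjoint. So, for all but countably many $\xi$, there is a dense set of points with only one ray to $\xi$, and the theorem follows by taking limits. Backward solutions, bounding geodesics and A. Fathi's differentiability theorem are not needed.

Counting of this kind is familiar from planar first- and last-passage percolation, cf. \cite{LN,coupier,hanson}. The passage to the limit rests on H. Busemann's uniqueness argument for co-rays \cite[\S 22]{busemann}. The rays that we call universal form the forward Aubry set of \cite[Proposition 3.8]{S1}, and Rademacher's theorem is used as in \cite[Corollary 3.4]{S1}.
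\end{remark}

The second theme of \cite{S1} is the \emph{width} of a direction,
\[ w(\xi):=\sup_{\gamma(\infty)=\xi}~\liminf_{t\to\infty} d_h\big(c_\gamma^0(\R),c_\gamma^1(t)\big). \]
The following is \cite[Main Theorem 1.3]{S2}.

\begin{thm}[Non-periodic directions]\label{thm width}
Let $F$ be $\Gamma$-invariant and $\xi\in S^1-\Fix(\Gamma)$. Then any two rays $p,q$ ending at $\xi$ satisfy
\[ \liminf_{t\to\infty} d_h\big(p[0,\infty),q(t)\big)=0. \]
In particular, $w(\xi)=0$.
\end{thm}

A hyperbolic geodesic ending in $\Fix(\Gamma)$ is asymptotic to an axis, so its forward orbit in the unit tangent bundle of $M$ is not dense. Hence Theorem \ref{thm width} contains the theorem on dense directions \cite[Theorem 1.8]{S1}, as well as the conditional result \cite[Theorem 1.13]{S1}. It also locates the exceptional set of Theorem \ref{thm countable}, cf. \cite[Corollaries 1.5 and 1.8]{S2}.

\begin{cor}\label{cor fix}
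If $F$ is $\Gamma$-invariant, the conclusions of Theorem \ref{thm countable} hold for every $\xi\in S^1-\Fix(\Gamma)$.
\end{cor}

\begin{remark}
We prove Theorem \ref{thm width} by placing two strips side by side, producing one that is too wide. This idea comes from the study of flat strips in non-positive curvature by J. Cao and F. Xavier, see \cite[Section 3]{CS}; cf. also \cite{RH}. It was adapted to minimal geodesics in \cite[Subsection 4.4]{S1}. The difficulty is that the two strips might cross at a definite angle. In \cite{S1} this is ruled out by an extra hypothesis. The proof in \cite{S2} works without that hypothesis, using minimal sets of the hyperbolic geodesic flow, one-sided limits of horofunctions, and approximation lemmas based on Morse's theory of periodic directions. We replace these tools by Lemma \ref{lemma tangent}: the angle tends to zero because the limit defining a Busemann function exists.
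\end{remark}

{\bf Structure of this paper.} Section \ref{section finsler} collects the classical background. Theorem \ref{thm countable} and Corollary \ref{cor unique} are proved in Section \ref{section KAM}, after two standard lemmas on calibrated rays. Section \ref{section width} treats the invariant case and does not depend on Theorem \ref{thm countable}.

\section{Finsler metrics and minimal curves}\label{section finsler}

A Finsler metric is a function $F:TX\to[0,\infty)$ which is positively homogeneous of degree one and, off the zero section, is smooth with $F^2$ having positive definite Hessian along the fibers. Let $d_F(x,y)$ be the infimum of the $F$-lengths of curves from $x$ to $y$. It satisfies the triangle inequality, but need not be symmetric.

\begin{defn}
A curve $c:I\to X$ on a closed interval $I\subset\R$ is \emph{minimal} if $d_F(c(s),c(t))=t-s$ for all $s\leq t$ in $I$.
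\end{defn}

Any two points of $X$ are joined by a minimal curve, and minimal curves are smooth unit speed geodesics \cite[Chapter 6]{BCS}. Thus we have \emph{unique continuation}: two minimal curves that agree on a non-degenerate interval agree wherever both are defined. Moreover, every minimal curve satisfies
\begin{equation}\label{eq bilip}
c_F^{-1}|t-s|\leq d_h(c(s),c(t))\leq c_F|t-s|.
\end{equation}
Convergence of curves will mean locally uniform convergence. By \eqref{eq bilip} and the Arzel\`a--Ascoli theorem, a sequence of minimal curves $c_n$ with $c_n(0)$ bounded has a convergent subsequence, and the limit is minimal. Here and below, ``bounded'' refers to $d_h$.

\begin{lemma}\label{lemma once}
Two different rays with the same initial point have no other point in common.
\end{lemma}

\begin{proof}
Let $c(0)=c'(0)$ and $c(t)=c'(s)$ with $t>0$. Then $s=d_F(c(0),c(t))=t$, and $c|_{[0,t]}$ followed by $c'|_{[t,\infty)}$ is minimal. By unique continuation, this curve equals both $c$ and $c'$.
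\end{proof}

\subsection{The Morse Lemma}

In view of \eqref{eq bilip}, the next theorem is an instance of the stability of quasi-geodesics in the hyperbolic plane, cf. \cite[Chapter III.H]{BH}. In particular, it requires no group action.

\begin{thm}[Morse Lemma, \cite{morse,zaustinsky}]\label{thm morse}
There is a constant $D$ with the following property. A minimal curve $c$ has a limit $c(\pm\infty)\in S^1$ at each infinite end of its domain, its two endpoints are distinct unless $c$ is a point, and its $d_h$-Hausdorff distance from the hyperbolic geodesic with the same endpoints is at most $D$. Any two distinct points of $\bar X$ are, in either order, the endpoints of a minimal curve.
\end{thm}

We use two standard consequences, along with their versions for negative times.
\begin{enumerate}
\item[(M1)] Two rays $c,c'$ have the same endpoint if and only if $d_h(c(t),c'(t))$ is bounded for $t\geq0$.
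\item[(M2)] If minimal curves $c_n$ converge to a ray $c$ and $s_n\to\infty$, then $c_n(s_n)\to c(\infty)$ in $\bar X$. If $c_n$ is a ray, $s_n=\infty$ is allowed.
\end{enumerate}
For (M1), rays with the same endpoint have finite Hausdorff distance $K$, and $d_h(c(t),c'(s))\leq K$ implies $|t-s|\leq c_F\big(K+d_h(c(0),c'(0))\big)$ by the triangle inequality for $d_F$. The converse is clear. For (M2), fix $t$. For large $n$, the hyperbolic geodesic from $c_n(0)$ to $c_n(s_n)$ passes within distance $D+1$ of $c(t)$. As $t$ is arbitrary, every limit of these geodesics ends at $c(\infty)$.

\section{Busemann functions and calibrated rays}\label{section KAM}

From weak KAM theory we need only the vocabulary, which we take over from \cite{S1}.

\begin{defn}\label{def KAM}
A function $u:X\to\R$ is \emph{dominated} if $u(y)-u(x)\leq d_F(x,y)$ for all $x,y\in X$. It then \emph{calibrates} a piecewise smooth unit speed curve $c$ if $u(c(t))-u(c(s))=t-s$ for all $s,t$. The set $\HH_+(\xi)$ of \emph{forward weak KAM solutions of direction $\xi$} consists of the dominated functions which, for every $x\in X$, calibrate some ray from $x$ to $\xi$.
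\end{defn}

Dominated functions are $c_F$-Lipschitz for $d_h$, and calibrated curves are minimal.

\begin{lemma}\label{lemma branch}
If a dominated function calibrates two rays $c,c'$, and $c'(0)=c(t)$ with $t>0$, then $c'=c(\cdot+t)$.
\end{lemma}

\begin{proof}
The curve $c|_{[0,t]}$ followed by $c'$ is calibrated, hence minimal. By unique continuation it equals $c$.
\end{proof}

\begin{lemma}\label{lemma busemann}
For every ray $c$, the limit
\[ u_c(x):=\lim_{t\to\infty}\big(t-d_F(x,c(t))\big) \]
exists locally uniformly in $x$. This \emph{Busemann function} $u_c$ calibrates $c$ and belongs to $\HH_+(c(\infty))$.
\end{lemma}

\begin{proof}
By the triangle inequality, the functions $u_t(x)=t-d_F(x,c(t))$ are dominated, non-decreasing in $t$ and at most $d_F(c(0),x)$. Being equi-Lipschitz, they converge locally uniformly to a dominated function. Now $u_n$ calibrates $c|_{[0,n]}$, and also a minimal segment from any given $x$ to $c(n)$. A subsequence of these segments converges to a ray from $x$ which is calibrated by $u_c$, and which ends at $c(\infty)$ by (M2).
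\end{proof}

\subsection{Proof of Theorem \ref{thm countable} and Corollary \ref{cor unique}}

Both proofs use the dimension of $X$ only through the following observation.

\begin{lemma}\label{lemma jordan}
Let $z\in\bar X$ and $A\subset S^1-\{z\}$. For each $\eta\in A$ let $J_\eta\subset\bar X$ be a Jordan curve through $z$ and $\eta$, and suppose that any two of these curves meet only in $z$. Then $A$ is countable.
\end{lemma}

\begin{proof}
Let $V_\eta$ be the bounded component of $\C-J_\eta$. A connected set that misses $J_\eta$ and contains a point of $S^1$ lies in the unbounded component. For $\eta'\neq\eta$ this applies to $J_{\eta'}-\{z\}$, so $J_{\eta'}$ misses $V_\eta$. Thus the connected set $V_\eta\cup\{\eta\}$ misses $J_{\eta'}$, and by the same principle it misses $V_{\eta'}$. The non-empty open sets $V_\eta$ are therefore pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm countable}]
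For $y\in X$, let $E_y$ be the set of $\xi\in S^1$ such that there are two different rays from $y$ to $\xi$. By Lemma \ref{lemma once}, two such rays together with $\xi$ form a Jordan curve, and the curves for different $\xi$ meet only in $y$. So $E_y$ is countable by Lemma \ref{lemma jordan}. Choose a countable dense set $Y\subset X$ and fix $\xi$ outside the countable set
\[ E:=\bigcup_{y\in Y}E_y. \]

(1) Call a ray \emph{universal} if it ends at $\xi$ and is calibrated by every $u\in\HH_+(\xi)$. Limits of universal rays are universal, by (M2) and the continuity of $u$. From $y\in Y$ there is exactly one ray to $\xi$, so this ray is universal by the definition of $\HH_+(\xi)$. Since $Y$ is dense, a universal ray starts at every point of $X$.

Let $c$ be any ray ending at $\xi$, and let $t>0$. The function $u_c\in\HH_+(\xi)$ calibrates both $c$ and a universal ray from $c(t)$. By Lemma \ref{lemma branch}, that universal ray is $c(\cdot+t)$. Letting $t\to0$, we find that $c$ is universal. Thus all rays ending at $\xi$ are calibrated by one and the same function, and Lemma \ref{lemma branch} shows that they are forward unstable. If two minimal geodesics with forward endpoint $\xi$ meet, they therefore share a subray, and unique continuation shows that they differ by a time shift.

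(2) Let $u,u'\in\HH_+(\xi)$ both be differentiable at $x$, and let $v$ be the initial velocity of a universal ray from $x$. Domination gives $du(x)\leq F$ on $T_xX$, and calibration gives equality at $v$. Hence $du(x)$ is the derivative of $F|_{T_xX}$ at $v$, and so is $du'(x)$. By Rademacher's theorem, the Lipschitz function $u-u'$ has zero differential almost everywhere, so it is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor unique}]
Existence for $\eta\neq\xi$ is part of Theorem \ref{thm morse}. Let $B$ be the set of pairs $(\eta,\xi)$ that are joined by two minimal geodesics $a,b$ with different images. For $k\in\N$, the additional conditions
\[ d_h(0,a(0))\leq k,\qquad d_h(0,b(0))\leq k,\qquad d_h(a(0),b(\R))\geq 1/k \]
define a subset of $B$, which is compact by the Arzel\`a--Ascoli theorem and (M2). These subsets exhaust $B$, so $B$ is measurable.

Fix $\xi\notin E$. For each $\eta$ with $(\eta,\xi)\in B$ choose such $a,b$ and put $J_\eta:=a(\R)\cup b(\R)\cup\{\eta,\xi\}$. By Theorem \ref{thm countable} (1), these are Jordan curves, any two of which meet only in $\xi$. By Lemma \ref{lemma jordan} there are only countably many such $\eta$. Fubini's theorem now shows that $B$ is a null set.
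\end{proof}

\section{The width of non-periodic directions}\label{section width}

From now on $F$ is $\Gamma$-invariant. For brevity, minimal geodesics are called \emph{lines}, and lines with the same ordered pair of endpoints are called \emph{parallel}. For curves $a,b$ we put
\[ \dist(a,b):=\inf_{s,t}d_h(a(s),b(t)). \]

The key lemma says that minimal segments from a bounded set to far away points of a line arrive almost tangentially.

\begin{lemma}\label{lemma tangent}
Let $b$ be a line and let $p_n$ be rays with $p_n(0)$ bounded and $p_n(s_n)=b(t_n)$, where $s_n,t_n\to+\infty$. If $\sigma_n\in\Gamma$ and the curves $\sigma_np_n(\cdot+s_n)$ and $\sigma_nb(\cdot+t_n)$ converge to lines $P'$ and $b'$, then $P'=b'$.
\end{lemma}

\begin{proof}
Since $t-d_F(x,b(t))$ converges locally uniformly in $x$ by Lemma \ref{lemma busemann},
\[ d_F\big(p_n(0),b(t_n+1)\big)=d_F\big(p_n(0),b(t_n)\big)+1+o(1)=s_n+1+o(1). \]
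The left-hand side is at most $s_n-1+d_F\big(p_n(s_n-1),b(t_n+1)\big)$. In the limit we get $d_F(P'(-1),b'(1))\geq2$. As $P'(0)=b'(0)$, this means that $P'|_{[-1,0]}$ followed by $b'|_{[0,1]}$ is minimal. Unique continuation gives $P'=b'$.
\end{proof}

We recall what the Jordan curve theorem gives for lines. A line $b$ divides $X$ into two open connected \emph{sides}. The closure of each side in $\bar X$ meets $S^1$ in one of the two closed arcs between $b(-\infty)$ and $b(\infty)$. For a line $a$ disjoint from $b$, let
\[ U(a,b):=\text{the side of $b$ containing $a$}. \]
If $a,b$ are disjoint and parallel, then $U(a,b)$ and $U(b,a)$ belong to different arcs. Among three pairwise disjoint parallel lines, one separates the other two.

\begin{lemma}\label{lemma side}
Let lines $a_n,b_n$ converge to $a,b$, with $\inf_n\dist(a_n,b_n)>0$. If $x_n\to x\in U(a,b)$, then $x_n\in U(a_n,b_n)$ for large $n$.
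\end{lemma}

\begin{proof}
Choose a compact connected set $K\subset U(a,b)$ containing $x$ and $a(0)$ in its interior. By \eqref{eq bilip}, the $b_n$ can meet $K$ only during a fixed compact time interval, on which they converge uniformly to $b$. So for large $n$ the set $K$ misses $b_n$ and contains $x_n$ and $a_n(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm width} and Corollary \ref{cor fix}}

\begin{proof}[Proof of Theorem \ref{thm width}]
Suppose the assertion fails. After replacing $q$ by a subray, we have $\delta:=\dist(p,q)>0$. Let $\Omega$ be the set of all pairs of lines
\begin{equation}\label{eq omega}
(P,Q)=\lim_{n\to\infty}\big(\tau_np(\cdot+r_n),\,\tau_nq(\cdot+r_n)\big),\qquad \tau_n\in\Gamma,\quad r_n\to\infty.
\end{equation}
It is closed, and invariant under $\Gamma$ and under simultaneous time shifts. By (M1) and the compactness of $M$ it is non-empty. For $(P,Q)\in\Omega$, the lines $P,Q$ are parallel by (M1), and $\dist(P,Q)\geq\delta$.

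A \emph{configuration} is a quadruple $(a,b,P,Q)$ of parallel lines, not necessarily distinct, with $(P,Q)\in\Omega$. Let $W$ be the supremum of $\dist(a,b)$ over all configurations, so that $\delta\leq W\leq2D$. A configuration is \emph{wide} if $\dist(a,b)>W-\delta$. In that case $a$ and $b$ are disjoint.

\medskip

\emph{Step 1. In a wide configuration, $P$ or $Q$ meets $U(a,b)$.}

Otherwise every path from $a$ to $P$ or $Q$ meets $b$, so $\dist(a,P)$ and $\dist(a,Q)$ both exceed $W-\delta$. In particular, $a,P,Q$ are pairwise disjoint. The line $a$ does not separate $P$ from $Q$, as both lie in the connected set $X-U(a,b)$. Hence one of $P,Q$ separates the other from $a$; say that $P$ does. Every hyperbolic segment from $a$ to $Q$ then meets $P$, so
\[ \dist(a,Q)\geq\dist(a,P)+\dist(P,Q)>W. \]
This is impossible, because $(a,Q,P,Q)$ is a configuration.

\medskip

\emph{Step 2. In a wide configuration, $P(t)$ or $Q(t)$ lies in $U(a,b)$ for arbitrarily large $t$.}

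Choose $\sigma_n\in\Gamma$ with $\sigma_nP(n)$ bounded. Shift the time by $n$ on all four lines and apply $\sigma_n$. By (M1), a subsequence converges to a configuration $(a',b',P',Q')$, which is wide since $\dist(a',b')\geq\dist(a,b)$. By Step 1 there is $t$ with, say, $P'(t)\in U(a',b')$. Lemma \ref{lemma side} gives $P(t+n)\in U(a,b)$ for infinitely many $n$.

\medskip

\emph{Step 3. There is a wide configuration violating Step 1.}

Take any wide configuration $(a,b,P,Q)$, and let $p_n=\tau_np(\cdot+r_n)\to P$ and $q_n=\tau_nq(\cdot+r_n)\to Q$ as in \eqref{eq omega}. Since $\tau_np(r_n)$ is bounded and $p(r_n)\to\xi$, we may assume that the $\tau_n$ are pairwise distinct. As $\xi\notin\Fix(\Gamma)$, the points $\tau_n\xi=p_n(\infty)=q_n(\infty)$ are then pairwise distinct. Passing to a subsequence, they all lie in the same component of $S^1-\{b(\pm\infty)\}$. After exchanging $a$ and $b$ if necessary, they lie outside the closure of $U:=U(a,b)$ in $\bar X$. Hence
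\[ s_n:=\sup\{t : p_n(t)\in U\text{ or }q_n(t)\in U\}<\infty. \]
By Step 2 and the openness of $U$, we have $s_n\to\infty$. Neither $p_n(s_n)$ nor $q_n(s_n)$ lies in $U$, and one of them lies on $b$. The roles of $p$ and $q$ being symmetric, we may assume that
\[ p_n(s_n)=b(t_n),\qquad q_n(s_n)\notin U\qquad\text{for all }n. \]
By (M2) we have $b(t_n)\to P(\infty)=b(\infty)$, so $t_n\to+\infty$.

Choose $\sigma_n\in\Gamma$ with $\sigma_nb(t_n)$ bounded. By (M1), along a subsequence the curves
\[ \sigma_na(\cdot+t_n),\qquad\sigma_nb(\cdot+t_n),\qquad\sigma_np_n(\cdot+s_n),\qquad\sigma_nq_n(\cdot+s_n) \]
converge to lines $a',b',P',Q'$. Here $(P',Q')\in\Omega$, and $a',b'$ are parallel with $\dist(a',b')\geq\dist(a,b)$. Lemma \ref{lemma tangent} gives $P'=b'$. So all four lines are parallel and form a wide configuration.

The line $P'=b'$ misses $U(a',b')$. The line $Q'$ is disjoint from $P'=b'$, and $Q'(0)\notin U(a',b')$ by Lemma \ref{lemma side}. Hence $Q'$ misses $U(a',b')$ as well. This contradicts Step 1.
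\end{proof}

\begin{proof}[Proof of Corollary \ref{cor fix}]
Let $u,u'\in\HH_+(\xi)$ and $f:=u-u'$. Given $x,y\in X$, take a ray $c$ from $x$ to $\xi$ calibrated by $u$, and a ray $c'$ from $y$ to $\xi$ calibrated by $u'$. By domination, $f$ is non-decreasing along $c$ and non-increasing along $c'$. Therefore
\[ f(x)-f(y)\leq\inf_{s,t\geq0}\big(f(c(s))-f(c'(t))\big)\leq2c_F\dist(c,c')=0 \]
by Theorem \ref{thm width}. As $x,y$ are arbitrary, $f$ is constant, which is assertion (2). Every ray ending at $\xi$ is calibrated by its own Busemann function, and hence by $u$. Assertion (1) now follows from Lemma \ref{lemma branch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern, Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{BH} M. R. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

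\bibitem{busemann} H. Busemann, \emph{The Geometry of Geodesics}, Academic Press, 1955.

\bibitem{CS} Y. Coud\`ene, B. Schapira, \emph{Generic measures for geodesic flows on nonpositively curved manifolds}, J. \'Ec. polytech. Math. 1 (2014), 387--408; arXiv:1401.5282.

\bibitem{coupier} D. Coupier, \emph{Multiple geodesics with the same direction}, arXiv:1104.1321 (2011).

\bibitem{hanson} J. Hanson, \emph{Infinite geodesics, asymptotic directions, and Busemann functions in first-passage percolation}, arXiv:1804.05720 (2018).

\bibitem{LN} C. Licea, C. M. Newman, \emph{Geodesics in two-dimensional first-passage percolation}, Ann. Probab. 24 (1996), 399--410.

\bibitem{morse} H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924), 25--60.

\bibitem{RH} F. Rodriguez Hertz, \emph{On the geodesic flow of surfaces of nonpositive curvature}, arXiv:math/0301010 (2003).

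\bibitem{S1} J. P. Schr\"oder, \emph{Minimal rays on surfaces of genus greater than one}, arXiv:1404.0573 (2014).

\bibitem{S2} J. P. Schr\"oder, \emph{Minimal rays on surfaces of genus greater than one -- Part II}, arXiv:1409.1813 (2014).

\bibitem{S3} J. P. Schr\"oder, \emph{Minimal rays on closed surfaces}, Israel J. Math. 217 (2017).

\bibitem{zaustinsky} E. M. Zaustinsky, \emph{Extremals on compact $E$-surfaces}, Trans. Amer. Math. Soc. 102 (1962), 433--445.

\end{thebibliography}

\end{document}
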